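\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\allowdisplaybreaks

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\sumstar}{\sideset{}{^*}\sum}
\newcommand{\half}{\tfrac12}
\newcommand{\ep}{\varepsilon}
\newcommand{\leg}[2]{\Bigl(\frac{#1}{#2}\Bigr)}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\bz}{\boldsymbol z}
\newcommand{\ba}{\boldsymbol\alpha}
\newcommand{\be}{\boldsymbol\epsilon}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cZ}{\mathcal Z}

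\begin{document}

\title{\scshape A short proof of the fourth moment formula for quadratic Dirichlet $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the unconditional asymptotic formula of Shen and Stucky \cite{SS} for the shifted fourth moment of quadratic Dirichlet $L$-functions. The error term drops from $O(X(\log X)^{6+\ep})$ to $O(X(\log X)^{3+\ep})$, which gives seven main terms at the central point instead of four. We combine Li's inflation by prime squares \cite{Li} with the continuation of a multiple Dirichlet series, as in Diaconu--Goldfeld--Hoffstein \cite{DGH} and \v{C}ech \cite{Cech2}. The new ingredients are an upper bound for the moment at separated shifts, and the observation that this bound controls the error term at all small shifts. The main terms come from one residue and the functional equation.
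\end{abstract}

{\let\thefootnote\relax
\footnotetext{2020 \textit{Mathematics Subject Classification}. 11M06, 11M32}
\footnotetext{Keywords: quadratic Dirichlet $L$-functions, shifted moments, multiple Dirichlet series}}

\tableofcontents

\section{Introduction and Statement of Results}

Much of what is known about the central values of a family of $L$-functions comes from its moments. We consider the $L$-functions of the primitive even characters $\chi_{8d}=(\frac{8d}{\cdot})$, where $d$ is positive, odd and squarefree. Keating and Snaith \cite{KS} predicted the leading term of the $k$th moment of quadratic Dirichlet $L$-functions, which has size $X(\log X)^{k(k+1)/2}$ for conductors up to $X$. Conrey, Farmer, Keating, Rubinstein and Snaith \cite{CFKRS} extended the prediction to lower-order terms and to shifted moments.

Asymptotic formulas are due to Jutila \cite{Jutila} for $k=1,2$ and to Soundararajan \cite{Sound} for $k=3$. For $k=4$, Heath-Brown \cite{HB} proved the upper bound $X^{1+\ep}$, Florea \cite{Florea} treated the function field analogue, and Shen \cite{Shen} found the leading term under the generalized Riemann hypothesis, using a method of Soundararajan and Young \cite{SY}. After Li \cite{Li} made the result of \cite{SY} unconditional, Shen and Stucky \cite{SS} evaluated the shifted fourth moment unconditionally, with error $O(X(\log X)^{6+\ep})$. Our purpose is to give a short proof of their theorem, in a sharper form.

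To state it, let $\bz=(z_1,\dots,z_4)$ and put
\begin{equation}\label{def:a}
a(n)=\sum_{n_1n_2n_3n_4=n}\ \prod_{i=1}^4 n_i^{-1/2-z_i},
\qquad
\lambda(z)=\pi^{z}\,\frac{\Gamma(\frac14-\frac z2)}{\Gamma(\frac14+\frac z2)}.
\end{equation}
With $\zeta_2(s)=(1-2^{-s})\zeta(s)$, define $\cD$ and $\cH$ for $\Re z_i>0$ by
\begin{equation}\label{def:D}
\cD(\bz)=\sum_{\substack{n\text{ odd}\\ n=\square}}a(n)\prod_{p\mid n}\frac p{p+1}
=\cH(\bz)\prod_{1\le i\le j\le4}\zeta_2(1+z_i+z_j).
\end{equation}
The Euler product $\cH$ converges for $\Re z_i\ge-\frac18$ (Lemma \ref{lem:series}), and this continues $\cD$ meromorphically. For $\be\in\{\pm1\}^4$ we write $\be\bz=(\epsilon_1z_1,\dots,\epsilon_4z_4)$. A star restricts a sum to squarefree integers.

\begin{thm}\label{thm:main}
Fix $\ep>0$ and a smooth function $\Phi$ with compact support in $(0,\infty)$. For large $X$, uniformly for complex $\alpha_1,\dots,\alpha_4$ with $|\alpha_i|\le1/\log X$,
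\begin{multline*}
\sumstar_{(d,2)=1}\Phi\Bigl(\frac dX\Bigr)\prod_{i=1}^4L(\half+\alpha_i,\chi_{8d})\\
=\frac{4X}{\pi^2}\sum_{\be\in\{\pm1\}^4}\cD(\be\ba)\int_0^\infty\Phi(x)\prod_{i:\,\epsilon_i=-1}\frac{\lambda(\alpha_i)}{(8xX)^{\alpha_i}}\,dx
+O\bigl(X(\log X)^{3+\ep}\bigr).
\end{multline*}
The singularities of the sum over $\be$ are removable, and at them it is defined by continuity.
\end{thm}

Our $\cH(\bz)$ is the function $\cH_2(\half+z_1,\dots,\half+z_4)$ of \cite{SS}, so the main term is that of \cite[Theorem 1.1]{SS}. That theorem has $6+\ep$ in place of $3+\ep$ and assumes that the shifts are separated. It is therefore contained in Theorem \ref{thm:main}.

\subsection{Background}

Setting the shifts to zero gives the following.

\begin{cor}\label{cor:main}
There is a polynomial $\mathcal Q_\Phi$ of degree at most $10$, depending only on $\Phi$, such that
\[
\sumstar_{(d,2)=1}L(\half,\chi_{8d})^4\,\Phi\Bigl(\frac dX\Bigr)=X\mathcal Q_\Phi(\log X)+O\bigl(X(\log X)^{3+\ep}\bigr).
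\]
\end{cor}

The main term is the one written out as a contour integral in \cite[Corollary 1.2]{SS}.

The proof in \cite{SS} has two halves. The first is a fourth-power large sieve inequality for dyadic character sums, obtained by a double induction and two long residue calculations. The second multiplies out four approximate functional equations, shortens them, evaluates the diagonal and off-diagonal main terms, undoes the shortening, and checks that the unwanted residues cancel. Jiang, Lau and Tang \cite{JLT} have recently removed the factor $(MN)^\ep$ from Heath-Brown's quadratic large sieve on dyadic intervals. This offers another approach to the first half, but does not address the second. We replace both halves, and we quote no large sieve inequality.

We work with the series
\begin{equation}\label{def:Z}
Z(\bz,w)=\sumstar_{(d,2)=1}\frac1{d^w}\prod_{i=1}^4L(\half+z_i,\chi_{8d}).
\end{equation}
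The continuation of such series by functional equations and convexity goes back to Bump, Friedberg and Hoffstein \cite{BFH} and to Diaconu, Goldfeld and Hoffstein \cite{DGH}. The version closest to ours is that of \v{C}ech \cite{Cech1,Cech2}, who uses Gauss sums of imprimitive characters together with Bochner's tube theorem. That the poles of $Z$ match the terms predicted in \cite{CFKRS} one by one is explained in \cite{BC,Cech2}. For the first three moments this method gives a power saving. For the fourth, the point $(\bz,w)=(\boldsymbol0,1)$ lies on the boundary of the region it reaches.

That region is nevertheless large enough, provided we know how fast $Z$ grows near its boundary. This information comes from the next estimate. For a nonzero integer $m$, let
\[
L(s,m)=\sum_{n\text{ odd}}\leg mn n^{-s},
\]
so that $L(s,2d)=L(s,\chi_{8d})$. Define the entire functions
\begin{align*}
Q(z_1,z_2)&=z_1z_2(z_1^2-z_2^2)(4z_1^2-1)(4z_2^2-1),\\
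\cL_m(z_1,z_2)&=Q(z_1,z_2)\,L(\half+z_1,m)\,L(\half+z_2,m).
\end{align*}

\begin{prop}\label{prop:upper}
There is an absolute constant $A$ such that, for $M\ge1$ and $\Re z_1,\Re z_2\ge0$,
\[
\sumstar_{0<|m|\le M}|\cL_m(z_1,z_2)|^2\ll_\ep(2+|z_1|+|z_2|)^A\,M(\log2M)^{2+\ep}.
\]
\end{prop}

Without the factor $Q$, this moment would be as large as $M(\log M)^{10}$. That factor makes the proof easy, since it removes most of the poles that would otherwise have to be followed through the contour shifts. It also costs nothing in the application. Once the polar part has been subtracted from $Z$, the remainder is holomorphic for $\bz$ in a polydisc of \emph{fixed} radius, and there a polynomial factor can be divided out by the maximum principle. So the error term at $\bz=\boldsymbol0$ is governed by the size of the moment at separated shifts. Completed $L$-functions with shifts larger than $1/\log X$ were also used to save logarithms by Jiang, Shen and Tang \cite{JST}, in the setting of modular $L$-functions.

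\begin{proof}[Proof of Corollary \ref{cor:main} by Theorem \ref{thm:main}]
Take $\ba=(s,2s,4s,8s)$. Each of the sixteen main terms has the form $X^{1-bs}f(s)$, where $b$ is an integer, and $f$ is independent of $X$ and has a pole of order at most $10$ at $s=0$. The value of their sum at $s=0$ is the sum of the constant terms of their Laurent series.
\end{proof}

\subsection{Outline of the Paper}

Section \ref{sec:prelim} sets out the tools. In Section \ref{sec:initial} we reduce Proposition \ref{prop:upper} to two estimates, which are proved in Sections \ref{sec:square} and \ref{sec:nonsquare}. In Section \ref{sec:continue} we continue $Z$ and bound it when the shifts have positive real parts. In Section \ref{sec:finish} we pass to all small shifts by symmetry and deduce Theorem \ref{thm:main}. The Euler factors are computed in Appendix \ref{app}. Apart from classical facts about $\Gamma$, $\zeta$ and Dirichlet $L$-functions, we quote only the evaluation of quadratic Gauss sums, Cauchy's determinant and Bochner's theorem.

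\subsection{Notation}

We write $x_i=\Re z_i$ and $\sigma=\Re w$; a condition on $x_i$ is meant for every $i$. The integers $d$ and $n$ are positive and odd, while $m$ and $k$ are nonzero and may have either sign. The divisor function is $\tau$, the Mellin transform of $F$ is $\tilde F(w)=\int_0^\infty F(x)x^{w-1}dx$, and $\int_{(b)}$ is an integral along the line with real part $b$. We put
\[
\ang{s_1,\dots,s_r}=2+|s_1|+\dots+|s_r|,\qquad V(\bz)=Q(z_1,z_2)Q(z_3,z_4).
\]
The letter $C$ denotes an absolute constant which may change from line to line. We assume $0<\ep\le1$, and implied constants may depend on $\ep$ and $\Phi$.

\section{Preliminaries}\label{sec:prelim}

We use the convexity bound in the weak form
\begin{equation}\label{eq:convexity}
L(s,m)\ll(|m|\ang s)^{1/2}\qquad(m\text{ squarefree},\ \Re s\ge\tfrac38,\ |s-1|\ge\tfrac14).
\end{equation}
We also use the following consequences of \cite[Chapter 3]{Titchmarsh}, which hold for $\zeta_2$ as well:
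\begin{equation}\label{eq:zeta}
\zeta(1+s)\ll\frac{\ang s^2}{|s|},\qquad\frac1{\zeta(1+s)}\ll|s|\qquad(\Re s\ge0).
\end{equation}
In every contour shift below, the weight decays rapidly and the other factors grow at most polynomially in vertical strips.

\subsection{Poisson Summation for Quadratic Characters}

Following Soundararajan, let
\[
G_k(n)=\Bigl(\frac{1-i}2+\leg{-1}n\frac{1+i}2\Bigr)\sum_{b\bmod n}\leg bn e^{2\pi ibk/n}.
\]
By \cite[Lemma 2.3]{Sound}, $G_k(n)$ is multiplicative in $n$, and if $p^h\,\|\,k$ and $\beta\ge1$ then
\begin{equation}\label{eq:gauss}
\frac{G_k(p^\beta)}{p^\beta}=
\begin{cases}
1-1/p&\text{if $\beta\le h$ and $\beta$ is even},\\
-1/p&\text{if $\beta=h+1$ is even},\\
\bigl(\frac{k/p^h}p\bigr)p^{-1/2}&\text{if $\beta=h+1$ is odd},\\
0&\text{otherwise}.
\end{cases}
\end{equation}
We use his Poisson summation formula in the guise of a functional equation, as in \cite{Cech1}. Put
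\[
\gamma_k(w)=(2\pi)^{w-1}\Gamma(1-w)\Bigl(\sin\frac{\pi w}2+\operatorname{sgn}(k)\cos\frac{\pi w}2\Bigr).
\]
By Stirling's formula, $\gamma_k(w)\ll\ang w^C/|1-w|$ for $-10\le\sigma\le1$.

\begin{lem}\label{lem:poisson}
The function $\ell_n(w)=\sum_{m\ge1}(\frac mn)m^{-w}$ is entire unless $n$ is a square, when its only singularity is a simple pole at $w=1$ with residue $\phi(n)/n$. For $|\sigma|\le10$,
\[
(w-1)\ell_n(w)\ll\ang w^C(1+n^{1-\sigma})\log2n,
\]
and for $\sigma<0$,
\[
\ell_n(w)=n^{-w}\sum_{k\ne0}\gamma_k(w)G_k(n)|k|^{w-1}.
\]
\end{lem}

\begin{proof}
In terms of the Hurwitz zeta function, $\ell_n(w)=n^{-w}\sum_{b=1}^n(\frac bn)\zeta(w,b/n)$. This gives the first claim. The second follows because $(w-1)(\zeta(w,x)-x^{-w})\ll\ang w^C$ uniformly for $0<x\le1$, by Euler--Maclaurin summation. For the third, insert Hurwitz's formula \cite[\S2.17]{Titchmarsh},
\[
\zeta(w,x)=2(2\pi)^{w-1}\Gamma(1-w)\sum_{k\ge1}k^{w-1}\sin\Bigl(2\pi kx+\frac{\pi w}2\Bigr).
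\]
The resulting sum over $b$ is $G_k(n)\sin\frac{\pi w}2$ if $n\equiv1\pmod4$ and $G_k(n)\cos\frac{\pi w}2$ if $n\equiv3\pmod4$. Since $G_{-k}(n)=(\frac{-1}n)G_k(n)$, both cases agree with the stated formula.
\end{proof}

\subsection{Dirichlet Series}

For a nonzero integer $c$, and initially for $x_i>\half$ and $\sigma>1$, let
\begin{equation}\label{def:Zc}
Z_c(\bz,w)=\sum_{m\ge1}\frac1{m^w}\prod_{i=1}^4L(\half+z_i,cm)=\sum_{n\text{ odd}}a(n)\leg cn\ell_n(w).
\end{equation}
By Lemma \ref{lem:poisson}, the last series continues $(w-1)Z_c$ holomorphically, and gives
\begin{equation}\label{eq:trivial}
(w-1)Z_c(\bz,w)\ll\ang w^C\qquad(x_i\ge1,\ x_i+\sigma\ge2,\ |\sigma|\le10).
\end{equation}
The next lemma is proved in Appendix \ref{app}. The factorization \eqref{eq:factor} is that of \cite[Lemma 2.5]{SS}, which develops \cite[Lemma 3.3]{SY} and \cite[Lemma 2.5]{Li}. We need it only in a region where the proof is brief.

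\begin{lem}\label{lem:series}
{\rm(i)} The function $\cH$ is holomorphic and bounded for $x_i\ge-\frac18$.

{\rm(ii)} For $\sigma<0$ and $x_i+\sigma\ge2$ we have
\begin{equation}\label{eq:dual}
Z_c(\bz,w)=\zeta(2-2w)\sumstar_{k\ne0}\gamma_k(w)|k|^{w-1}D_{c,k}(\bz,w),
\end{equation}
where
\begin{equation}\label{eq:factor}
D_{c,k}(\bz,w)=R_{c,k}(\bz,w)\prod_{i=1}^4\frac{L(z_i+w,ck)}{L(2+z_i-w,ck)}\prod_{i\le j}\frac{\zeta(1+z_i+z_j)}{\zeta(z_i+z_j+2w)}.
\end{equation}
The function $R_{c,k}$ is holomorphic and $O(\tau(|c|))$, uniformly in $k$, in the region
\begin{equation}\label{eq:region}
x_i\ge0,\qquad x_i+\sigma\ge\half,\qquad\sigma\le1.
\end{equation}

{\rm(iii)} If $c=\pm1$ and $x_i\ge1$, the residue of $Z_c(\bz,w)$ at $w=1$ is $D_{c,c}(\bz,1)$.
\end{lem}

The zeta functions in the denominator of \eqref{eq:factor} reproduce the weight $Q$ on the dual side.

\begin{lem}\label{lem:dualbound}
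Let $z_i'=z_i+w-\half$. If $\Re z_i'\ge0$ and $\sigma\le\frac14$, then
\[
V(\bz)D_{c,k}(\bz,w)\prod_{i=1}^4(z_i+w-1)\ll\tau(|c|)\ang{\bz,w}^C\Bigl(|\cL_{ck}(z_1',z_2')|^2+|\cL_{ck}(z_3',z_4')|^2\Bigr).
\]
\end{lem}

\begin{proof}
Here $x_i\ge\frac14$, so $\zeta(1+z_i+z_j)$ and $1/L(2+z_i-w,ck)$ are bounded. By \eqref{eq:zeta},
\[
\prod_{i\le j}\frac1{\zeta(1+z_i'+z_j')}\ll\ang{\bz,w}^C\,|z_1'z_2'(z_1'+z_2')|\,|z_3'z_4'(z_3'+z_4')|.
\]
Also $V(\bz)\ll\ang\bz^C|z_1'-z_2'||z_3'-z_4'|$ and $|z_i+w-1|\le|4z_i'^{\,2}-1|$. Hence the left side in the lemma is $\ll\tau(|c|)\ang{\bz,w}^C|\cL_{ck}(z_1',z_2')\cL_{ck}(z_3',z_4')|$.
\end{proof}

\subsection{Holomorphic Functions}

A \emph{tube} is a set $\Omega=\Omega'+i\mathbb R^5$ with $\Omega'\subset\mathbb R^5$ open. Bochner's theorem \cite[Theorem 2.5.10]{Hormander} states that a holomorphic function on a connected tube extends holomorphically to its convex hull. It is well known that bounds extend too (compare \cite{Cech1}).

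\begin{lem}\label{lem:bochner}
Let $\Omega$ be a connected tube on which all real parts lie in $(-10,10)$. If $f$ is holomorphic on $\Omega$ and $|f(\boldsymbol s)|\le B\ang{\boldsymbol s}^b$ there, with $b\ge0$, then its extension to the convex hull is $O_b(B\ang{\boldsymbol s}^{5b})$.
\end{lem}

\begin{proof}
The function $h=f\prod_j(s_j+20)^{-b}$ satisfies $|h|\le B$ on $\Omega$. If $|y|>B$, then $1/(h-y)$ also extends to the hull, so the extension of $h$ omits the value $y$.
\end{proof}

\begin{lem}\label{lem:divide}
If $f$ is holomorphic for $|s|\le r$ and $q$ is a monic polynomial of degree $b$, then $|f(0)|\le r^{-b}\max_{|s|=r}|q(s)f(s)|$.
\end{lem}

\begin{proof}
Let $s_j$ be the roots of $q$, and apply the maximum principle to $f(s)\prod_j(r-\bar s_js/r)$. On $|s|=r$ this function has modulus $|q(s)f(s)|$.
\end{proof}

\section{Proof of Proposition \ref{prop:upper}: Initial Steps}\label{sec:initial}

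It is enough to prove the proposition, with some $A\ge18$, for $z_1=it_1$ and $z_2=it_2$ purely imaginary. Indeed, the sum divided by $|(1+z_1)(1+z_2)|^A$ is subharmonic in each variable on the right half-plane. By \eqref{eq:convexity} it tends to zero as that variable tends to infinity, so we may apply the maximum principle twice.

Put $T=\ang{t_1,t_2}$ and
\[
S(M;t_1,t_2)=\sumstar_{M/2<|m|\le M}|\cL_m(it_1,it_2)|^2.
\]
Let $A\ge18$ be a constant to be chosen, let $\kappa>0$, and define
\begin{equation}\label{def:B}
\omega(M)=(\log2M)^{2+\ep}+\kappa M^2,\qquad
B=\sup_{M\ge1,\ t_1,t_2\in\mathbb R}\frac{S(M;t_1,t_2)}{T^AM\omega(M)}.
\end{equation}
By \eqref{eq:convexity} we have $S(M;t_1,t_2)\ll T^{18}M^3$, so $B$ is finite. We shall bound $B$ independently of $\kappa$. The proposition then follows on letting $\kappa\to0$ and summing over dyadic ranges. In Sections \ref{sec:initial}--\ref{sec:nonsquare}, implied constants may depend on $A$ but not on $\kappa$, and the exponents $C$ depend on neither.

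\subsection{Inflation}

Let $M\ge2$, $P\ge10$ and $Y=MP^2$. Fix a smooth $F\ge0$, compactly supported in $(0,\infty)$, with $F\ge1$ on $[\half,4]$. For $c=\pm1$, for $m$ of sign $c$, and for $N>0$, put
\begin{gather*}
H(u)=\frac{e^{u^2}}u\prod_{j=1}^2\frac{\Gamma\bigl(\frac{2-c}4+\frac{it_j+u}2\bigr)}{\Gamma\bigl(\frac{2-c}4+\frac{it_j}2\bigr)},\qquad
J_m(N)=\frac1{2\pi i}\int_{(5)}\cL_m(u+it_1,u+it_2)H(u)N^u\,du,\\
\cM_c(N)=\sum_{m\ge1}F\Bigl(\frac mY\Bigr)|J_{cm}(N)|^2.
\end{gather*}
Stirling's formula gives
\begin{equation}\label{eq:H}
H(u)\ll T^Ce^{-|\Im u|}/|u|\qquad(0<\Re u\le5).
\end{equation}
The next lemma uses Li's device \cite{Li} of replacing $m$ by $mp^2$. Expanding the Euler factor at $p$ in full makes his induction on $N$ unnecessary.

\begin{lem}\label{lem:inflate}
Let $\cM^*$ be the supremum of $\cM_c(N)$ over $c=\pm1$ and $0<N\le3M$. Then
\[
S(M;t_1,t_2)\ll\frac{\log P}P\,\cM^*.
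\]
\end{lem}

\begin{proof}
Fix $c$, and let $m$ run over the squarefree integers with $M/2<cm\le M$. Let $\chi$ be the primitive quadratic character of $\mathbb Q(\sqrt m)$. It has conductor $q\in\{|m|,4|m|\}$, and it equals $(\frac mn)$ at odd $n$. Define $J_m^\flat$ like $J_m$, with $L(s,\chi)$ in place of $L(s,m)$. By the functional equation,
\[
f(u)=uH(u)(q/\pi)^u\,Q(u+it_1,u+it_2)L(\half+u+it_1,\chi)L(\half+u+it_2,\chi)
\]
is entire and satisfies $f(-\bar u)=\theta\overline{f(u)}$ for a constant $\theta$ of modulus one. Integrating $f(u)y^u/u$ along $\Re u=\pm5$ gives the approximate functional equation
\[
f(0)=J_m^\flat\Bigl(\frac{qy}\pi\Bigr)+\theta\,\overline{J_m^\flat\Bigl(\frac q{\pi y}\Bigr)}\qquad(y>0).
\]
Since $|\cL_m(it_1,it_2)|\le3|f(0)|$, averaging over $1\le y\le2$ shows that
\begin{equation}\label{eq:afe}
|\cL_m(it_1,it_2)|^2\ll\int_{M/20}^{3M}|J_m^\flat(N)|^2\,\frac{dN}N.
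\end{equation}

Let $p$ run over the primes in $(P,2P]$. Their number $\nu$ satisfies $P/\log P\ll\nu\le P$. Now $L(s,mp^2)$ is $L(s,\chi)$ without its Euler factors at $2$ and $p$. Expanding these factors gives
\[
|J_m^\flat(N)|\le\sum_{h,j\ge0}\frac{(h+1)(j+1)}{2^{h/2}P^{j/2}}\Bigl|J_{mp^2}\Bigl(\frac N{2^hp^j}\Bigr)\Bigr|.
\]
By Minkowski's inequality over the pairs $(m,p)$,
\[
\Bigl(\nu\sum_m|J_m^\flat(N)|^2\Bigr)^{1/2}\le\sum_{h,j\ge0}\frac{(h+1)(j+1)}{2^{h/2}P^{j/2}}\Bigl(\sum_p\sum_m\Bigl|J_{mp^2}\Bigl(\frac N{2^hp^j}\Bigr)\Bigr|^2\Bigr)^{1/2}.
\]
The integers $|m|p^2$ are distinct and lie in $[Y/2,4Y]$. So for $N\le3M$ the inner double sum is at most $\cM^*$ when $j=0$. When $j\ge1$ it is at most $P\cM^*$, on treating each $p$ separately. The right side is therefore $O(\sqrt{\cM^*})$, and the lemma follows from \eqref{eq:afe}.
\end{proof}

\subsection{Initial Decomposition}

Fix $c=\pm1$ and $0<N\le3M$. Until the end of Section \ref{sec:nonsquare}, write
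\[
\bz=(u_1+it_1,\ u_1+it_2,\ u_2-it_1,\ u_2-it_2),\qquad
W(u_1,u_2,w)=\tilde F(w)Y^wN^{u_1+u_2}H(u_1)\overline{H(\bar u_2)}.
\]
By Mellin inversion,
\[
\cM_c(N)=\frac1{(2\pi i)^3}\int_{(5)}\int_{(5)}\int_{(2)}V(\bz)Z_c(\bz,w)W(u_1,u_2,w)\,dw\,du_1\,du_2.
\]
Using \eqref{eq:trivial}, move the $w$-line to $\sigma=-3$, and then insert \eqref{eq:dual}. This gives
\[
\cM_c(N)=\cM^0+\cM^\square+\cM^{\ne\square},
\]
where the three terms come from the pole at $w=1$, from $k=c$, and from $k\ne c$, respectively. We shall prove the following estimates.

\begin{lem}\label{lem:square}
We have $\cM^0+\cM^\square\ll T^CY(\log Y)^{2+\ep}$.
\end{lem}

\begin{lem}\label{lem:nonsquare}
We have $\cM^{\ne\square}\ll T^{A+C}BM\omega(M)$.
\end{lem}

\begin{proof}[Proof of Proposition \ref{prop:upper}]
Fix one value $C\ge18$ for which both lemmas hold, and take $A=5C$. Combined with Lemma \ref{lem:inflate}, they give
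\[
\frac{S(M;t_1,t_2)}{M\omega(M)}\le C_1T^C\bigl(P^2+P^{-1/2}T^AB\bigr)\qquad(P\ge10),
\]
where $C_1\ge1$ depends only on $\ep$. This also holds for $1\le M<2$, where the left side is $O(T^{18})$. With $P=(2C_1T^C)^2$, the right side equals $(16C_1^5+B/2)T^A$. Hence $B\le16C_1^5+B/2$, and since $B$ is finite, $B\le32C_1^5$.
\end{proof}

\section{Diagonal and Square Contributions \texorpdfstring{$\cM^0$, $\cM^\square$}{}}\label{sec:square}

We prove Lemma \ref{lem:square}. Write $D=D_{c,c}$, for which the $L$-functions in \eqref{eq:factor} are all $\zeta_2$. By Lemma \ref{lem:series},
\begin{align*}
\cM^0&=\frac1{(2\pi i)^2}\int_{(5)}\int_{(5)}V(\bz)D(\bz,1)W(u_1,u_2,1)\,du_1\,du_2,\\
\cM^\square&=\frac1{(2\pi i)^3}\int_{(5)}\int_{(5)}\int_{(-3)}\zeta(2-2w)\gamma_c(w)V(\bz)D(\bz,w)W(u_1,u_2,w)\,dw\,du_1\,du_2.
\end{align*}
Let $\eta=1/\log Y<\frac15$. In $\cM^\square$ we move the $w$-line to $\sigma=1-\eta$, crossing at most a simple pole at $w=\half$. We now have three terms, in which $w=\half$, $w=1$ and $\sigma=1-\eta$. In each we move both $u$-lines to $\Re u_j=2\eta$, staying within \eqref{eq:region}. No poles are crossed: the only candidates are those of $\zeta_2(z_i+\half)$ in the first term, and $V$ cancels them. On the new lines $N^{u_1+u_2}\ll1$, and by \eqref{eq:H} each $u$-integral costs a factor $O(T^C\log(1/\eta))$.

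When $w=\half$, the product over $i\le j$ in \eqref{eq:factor} equals $1$. Thus $VD\ll\ang\bz^C$, and this term is $O(T^CY^{1/2}\log^2(1/\eta))$.

For the other two terms put $s=1-w$, so that $0\le\Re s\le\eta$. The poles of $\zeta(1+2z_i)$, $\zeta(1+z_1+z_2)$ and $\zeta(1+z_3+z_4)$ are cancelled by $V$. Hence \eqref{eq:zeta} and \eqref{eq:factor} give $VD\ll\ang{\bz,w}^C|\Theta|$, where
\[
\Theta=\frac{(z_1-z_2)(z_3-z_4)}{\prod_{i\le2<j}(z_i+z_j)}\prod_{i=1}^4\frac{z_i+s}{z_i-s}
=\det\begin{pmatrix}
\frac1{z_1+z_3}&\frac1{z_1+z_4}&\frac1{z_1-s}\\[4pt]
\frac1{z_2+z_3}&\frac1{z_2+z_4}&\frac1{z_2-s}\\[4pt]
\frac{-2s}{z_3-s}&\frac{-2s}{z_4-s}&1
\end{pmatrix}.
\]
The second equality is Cauchy's formula
\[
\det\Bigl(\frac1{a_i+b_j}\Bigr)=\frac{\prod_{i<j}(a_i-a_j)(b_i-b_j)}{\prod_{i,j}(a_i+b_j)}
\]
for $(a_i)=(z_1,z_2,-s)$ and $(b_j)=(z_3,z_4,-s)$, with the last row multiplied by $-2s$. Every entry in the first two rows is at most $1/\eta$ in modulus, so
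\[
\Theta\ll\eta^{-2}\Bigl(1+\frac{|s|}{|z_3-s|}+\frac{|s|}{|z_4-s|}\Bigr).
\]
Taking $s=0$ gives $\cM^0\ll T^CY\eta^{-2}\log^2(1/\eta)$. On the line $\Re s=\eta$ we have $\zeta(2s)\gamma_c(1-s)\ll\ang s^C/|s|$, and uniformly in $z_3,z_4$,
\[
\int_{(\eta)}\ang s^C|\tilde F(1-s)|\Bigl(\frac1{|s|}+\frac1{|z_3-s|}+\frac1{|z_4-s|}\Bigr)|ds|\ll\log(1/\eta).
\]
The remaining term is therefore $O(T^CY\eta^{-2}\log^3(1/\eta))$, which proves Lemma \ref{lem:square}.

\section{Non-square Contribution \texorpdfstring{$\cM^{\ne\square}$}{}}\label{sec:nonsquare}

We prove Lemma \ref{lem:nonsquare}. For squarefree $k\ne c$ the function $L(s,ck)$ is entire, so $D_{c,k}$ has no poles in \eqref{eq:region} with $x_i>0$. Let $K=M/P^2$. In the term indexed by $k$, we move the $w$-line to $\sigma=\frac14$ if $|k|\le K$, and leave it at $\sigma=-3$ otherwise. We then move both $u$-lines to $\Re u_j=\half-\sigma$. On these lines $z_i'=z_i+w-\half$ is purely imaginary, $|z_i+w-1|\ge\half$, and
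\[
Y^wN^{u_1+u_2}|k|^{w-1}\ll\frac M{|k|}\Bigl(\frac{|k|}K\Bigr)^\sigma.
\]

We apply Lemma \ref{lem:dualbound} and sum over each of the two ranges of $k$ inside the integral. We have $\ang{z_1',z_2'}\ll T\ang{u_1,u_2,w}$. Since $K\le M$, we also have $\omega(M')\ll\omega(M)\max(1,M'/K)^2$ for all $M'\ge1$. So by \eqref{def:B}, in either range,
\begin{align*}
\sumstar_k\frac1{|k|}\Bigl(\frac{|k|}K\Bigr)^\sigma|\cL_{ck}(z_1',z_2')|^2
&\ll BT^A\ang{u_1,u_2,w}^A\sum_{j\ge0}\omega(2^j)\min\Bigl\{\Bigl(\frac{2^j}K\Bigr)^{1/4},\Bigl(\frac K{2^j}\Bigr)^3\Bigr\}\\
&\ll BT^A\ang{u_1,u_2,w}^A\,\omega(M),
\end{align*}
and likewise with $z_3',z_4'$. The other factors of the integrand are
\[
\ll MT^C\ang{u_1,u_2,w}^C\,|\tilde F(w)H(u_1)H(\bar u_2)|.
\]
Since $\Re u_j\ge\frac14$, Lemma \ref{lem:nonsquare} follows from \eqref{eq:H} and the rapid decay of $\tilde F$.

\section{Proof of Theorem \ref{thm:main}: Initial Steps}\label{sec:continue}

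From now on $z_1,\dots,z_4$ are independent variables and $0<\delta<\frac1{10}$. Implied constants do not depend on $\delta$.

For $x_1,x_2\ge0$, comparing Euler factors gives $|\cL_{ml^2}(z_1,z_2)|\le\tau(l)^2|\cL_m(z_1,z_2)|$. Since $\sum_l\tau(l)^4l^{-2}$ converges, Proposition \ref{prop:upper} and dyadic summation show that
\begin{equation}\label{eq:dirichletbound}
\sum_{m\ne0}\frac{|\cL_{cm}(z_1,z_2)|^2}{|m|^{1+\delta}}\ll\tau(c)^4\,\delta^{-3-\ep}\ang{z_1,z_2}^C
\end{equation}
for $c=1$. The case $c=2$ follows by keeping only the even terms, and then so do the cases $c=b^2$ and $c=2b^2$.

\begin{lem}\label{lem:continue}
Let $\Pi_0=(w-1)\prod_i(z_i+w-1)$. Then $V\Pi_0Z$ extends holomorphically to the tube
\[
\Omega:\qquad0<x_i<1,\qquad\tfrac34<\sigma<6,\qquad2x_i+\sigma>1+\delta,
\]
where it is $O(\delta^{-3-\ep}\ang{\bz,w}^C)$. For $\delta/2<x_i<1$, the residue of $Z$ at $w=1$ is $\frac4{\pi^2}\cD(\bz)$.
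\end{lem}

\begin{proof}
Let $c$ be $b^2$ or $2b^2$. Within the set where all real parts lie in $(-10,10)$, consider the convex tubes
\[
\Omega_1:\ x_i>0,\ \sigma>1+\delta;\qquad
\Omega_2:\ x_i>1,\ x_i+\sigma>2;\qquad
\Omega_3:\ \sigma<-\delta,\ x_i+\sigma>\half.
\]
On each of them $V\Pi_0Z_c$ is given by a locally uniformly convergent series of holomorphic functions, and
\begin{equation}\label{eq:Zcbound}
V\Pi_0Z_c\ll\tau(c)^5\,\delta^{-3-\ep}\ang{\bz,w}^C.
\end{equation}
On $\Omega_1$ this follows from the first series in \eqref{def:Zc}, Cauchy--Schwarz and \eqref{eq:dirichletbound}. On $\Omega_2$ it follows from \eqref{eq:trivial}. On $\Omega_3$ it follows from \eqref{eq:dual}, Lemma \ref{lem:dualbound} and \eqref{eq:dirichletbound}. The tubes $\Omega_1$ and $\Omega_3$ are disjoint, each meets $\Omega_2$, and the series agree on the overlaps. By Lemma \ref{lem:bochner}, $V\Pi_0Z_c$ extends to the convex hull of the union and satisfies \eqref{eq:Zcbound} there.

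This hull contains $\Omega$. A point of $\Omega$ with $\sigma>1+\delta$ is already in $\Omega_1$. For any other point put $e_i=x_i-\half(1+\delta-\sigma)\in(0,1)$. Its real part lies on the segment joining
\[
(e_1,\dots,e_4,\,1+\delta)\in\overline{\Omega}_1\qquad\text{and}\qquad(e_1+\half+\delta,\dots,e_4+\half+\delta,\,-\delta)\in\overline{\Omega}_3.
\]
Thus the open set $\Omega$ lies in the closure of the hull, and hence in the hull.

Next we detect odd squarefree integers by M\"obius inversion:
\[
Z(\bz,w)=\sum_{b\ge1\text{ odd}}\frac{\mu(b)}{b^{2w}}\Bigl(Z_{2b^2}(\bz,w)-2^{-w}Z_{4b^2}(\bz,w)\Bigr).
\]
Since $\sigma>\frac34$ on $\Omega$, the first assertion follows by summing \eqref{eq:Zcbound}.

By analytic continuation, it suffices to find the residue when $\half<x_i<1$. For real $w>1$ we then have
\[
Z(\bz,w)=\sum_{n\text{ odd}}a(n)\leg2n\prod_{p\nmid2n}\Bigl(1+\leg pn p^{-w}\Bigr).
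\]
The product is at most $\zeta(w)$, and it differs from $\ell_n(w)/\zeta(2w)$ by finitely many Euler factors. Its residue at $w=1$ is $\frac4{\pi^2}\prod_{p\mid n}\frac p{p+1}$ if $n$ is a square, and $0$ otherwise. Now multiply by $w-1$ and let $w\to1^+$, using dominated convergence.
\end{proof}

\section{Removing the Poles and Completing the Proof of Theorem \ref{thm:main}}\label{sec:finish}

Let $g(\bz)=\prod_i(8/\pi)^{z_i/2}\,\Gamma(\frac14+\frac{z_i}2)$, and replace $w$ by the variable $v=w+\half\sum_iz_i$. We define the completed series and its expected polar part by
\[
\cZ(\bz,v)=g(\bz)Z(\bz,w),\qquad
\cP(\bz,v)=\frac4{\pi^2}\sum_{\be\in\{\pm1\}^4}\frac{g(\be\bz)\cD(\be\bz)}{v-1-\half\sum_i\epsilon_iz_i}.
\]
We work in the tube
\[
U:\qquad|x_i|<\tfrac18,\qquad1+\delta<\Re v<5,
\]
on which $g$ is bounded. Let $U_0$ be the part of $U$ where $\Re v>4$. By \eqref{eq:convexity}, the series $\cZ$ converges absolutely on $U_0$ and is $O(\ang\bz^C)$ there. The functional equation says that $(8d/\pi)^{z/2}\Gamma(\frac14+\frac z2)L(\half+z,\chi_{8d})$ is even in $z$. So for fixed $v$, the function $\cZ$ is invariant under permutations and sign changes of the $z_i$. The same is visibly true of $\cP$.

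\begin{lem}\label{lem:remainder}
The function $\cE=\cZ-\cP$ extends holomorphically to $U$. For $|\alpha_i|\le\frac1{50}$ and $1+\delta<\Re v<5$ we have $\cE(\ba,v)\ll\delta^{-3-\ep}\ang v^C$.
\end{lem}

\begin{proof}
Put
\[
\Delta=\prod_iz_i\prod_{i<j}(z_i^2-z_j^2),\qquad
\Pi=\prod_{\be}\Bigl(v-1-\half\sum_i\epsilon_iz_i\Bigr),\qquad
\cF=\Delta\Pi\cE.
\]
We first continue $\cF$ to $U$. By \eqref{def:D} and Lemma \ref{lem:series}(i), $\Delta\Pi\cP$ is holomorphic and $O(\ang{\bz,v}^C)$ on $U$. The same holds for $\Delta/V$, and for $\Pi/\Pi_0$, since $\Pi_0$ consists of the factors of $\Pi$ in which at most one $\epsilon_i$ is $-1$. Let $U_+$ be the convex tube of points in $U$ for which $(\bz,w)\in\Omega$. By Lemma \ref{lem:continue}, $\cF$ is holomorphic on $U_0\cup U_+$ and
\begin{equation}\label{eq:F}
\cF(\bz,v)\ll\delta^{-3-\ep}\ang{\bz,v}^C.
\end{equation}
The sixteen images of $U_+$ under sign changes are disjoint, and each meets $U_0$. As $\cF$ is odd in each $z_i$, it extends to all of them with the same bound. If $x_1=x_2=x_3=x_4>0$, then $2x_i+\sigma=\Re v$, so $U_+$ contains every such point of $U$. The convex hull of the sixteen images is therefore all of $U$. By Lemma \ref{lem:bochner}, $\cF$ is holomorphic on $U$ and satisfies \eqref{eq:F} there.

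Next, $\cF$ changes sign under each of the reflections $z_i\mapsto-z_i$ and $(z_i,z_j)\mapsto\pm(z_j,z_i)$. It therefore vanishes wherever $\Delta$ does. By the residue formula in Lemma \ref{lem:continue}, $\cF$ also vanishes on the part of the hyperplane $v=1+\half\sum_iz_i$ where $\delta/2<x_i<\frac18$. This hyperplane meets $U$ in a convex set, so $\cF$ vanishes on the whole intersection. By symmetry it vanishes wherever $\Pi$ does. Since $\Delta\Pi$ is a product of $32$ pairwise non-proportional linear factors, $\cE=\cF/(\Delta\Pi)$ is holomorphic on $U$.

Finally, fix $\ba$ and $v$, and put $\bz=\ba+(s,2s,4s,8s)$. For $|s|\le\frac1{100}$ we have $(\bz,v)\in U$. The numbers $1,2,4,8$ are distinct and positive, and $\pm1\pm2\pm4\pm8\ne0$. So $\Delta\Pi$ is a polynomial in $s$ of degree $32$ whose leading coefficient is a nonzero absolute constant. The bound for $\cE(\ba,v)$ now follows from Lemma \ref{lem:divide} and \eqref{eq:F}.
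\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $\delta=1/\log X$, with $X$ so large that $\delta<\frac1{50}$ and $\Phi$ vanishes on $(0,1/X]$. Suppose first that $\Delta(\ba)\ne0$. By Mellin inversion, the moment in the theorem equals
\[
\frac1{g(\ba)}\cdot\frac1{2\pi i}\int_{(9/2)}(\cP+\cE)\Bigl(\ba,\,w+\half\sum_i\alpha_i\Bigr)\tilde\Phi(w)X^w\,dw.
\]
In the integral of $\cE$ we move to $\sigma=1+4\delta$, where $\Re v\ge1+2\delta$ and $X^w\ll X$. Since $|g(\ba)|\gg1$, Lemma \ref{lem:remainder} shows that this part is $O(X(\log X)^{3+\ep})$.

The term of $\cP$ indexed by $\be$ has denominator $w-w_{\be}$, where $w_{\be}=1-\sum_{\epsilon_i=-1}\alpha_i$. We have
\[
\frac1{2\pi i}\int_{(9/2)}\frac{\tilde\Phi(w)X^w}{w-w_{\be}}\,dw=\int_1^\infty\Phi\Bigl(\frac yX\Bigr)y^{w_{\be}-1}dy=X^{w_{\be}}\tilde\Phi(w_{\be}),
\qquad
\frac{g(\be\ba)}{g(\ba)}=\prod_{\epsilon_i=-1}\frac{\lambda(\alpha_i)}{8^{\alpha_i}}.
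\]
So $\cP$ contributes exactly the main term of the theorem. Both the moment and the contribution of $\cE$ are holomorphic in $\ba$. Hence the main term extends holomorphically across $\Delta(\ba)=0$, and the formula holds there by continuity.
\end{proof}

\appendix
\section{Appendix: Dirichlet Series}\label{app}

We prove Lemma \ref{lem:series}. For a prime $p$ put $\xi_i=p^{-1/2-z_i}$ and $a_\beta=a(p^\beta)$. Thus $a_\beta$ is the sum of all monomials of degree $\beta$ in $\xi_1,\dots,\xi_4$. Write
\[
a_{\rm ev}=a_2+a_4+\cdots,\qquad a_{\rm od}=a_1+a_3+\cdots.
\]

(i) The factor of $\cH$ at an odd prime is $(1+\frac p{p+1}a_{\rm ev})\prod_{i\le j}(1-\xi_i\xi_j)$. Since $a_2=\sum_{i\le j}\xi_i\xi_j$, this is $1+O(p^{-3/2})$ when $|\xi_i|\le p^{-3/8}$.

(ii) Insert the last formula of Lemma \ref{lem:poisson} into \eqref{def:Zc}. The double series converges absolutely, because $|G_k(n)|\le n$. Writing the dual variable as $kl^2$ with $k$ squarefree, we obtain \eqref{eq:dual} with
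\[
\zeta(2-2w)D_{c,k}(\bz,w)=\sum_{l\ge1}\sum_{n\text{ odd}}l^{2w-2}\,a(n)\leg cn\frac{G_{kl^2}(n)}{n^w}.
\]
By \eqref{eq:gauss}, $G_{kl^2}(p^\beta)$ depends on $l$ only through the power of $p$ dividing $l$. The right side is therefore an Euler product. Put $y=p^{w-1}$ and $r=p^{1/2-w}$, so that $y^2r^2=1/p$. Let $\chi=(\frac{ck}p)$ for odd $p$, and $\chi=0$ for $p=2$. The factor at $p\mid2c$ is $(1-y^2)^{-1}$. By \eqref{eq:gauss}, the factor at $p\nmid2c$ is
\[
\sum_{j,\beta\ge0}y^{2j-\beta}a_\beta\leg cp^{\beta}\frac{G_{kp^{2j}}(p^\beta)}{p^\beta}
=\frac{1+(1-\frac1p)a_{\rm ev}}{1-y^2}+
\begin{cases}\chi r\,a_{\rm od}&\text{if }p\nmid k,\\-r^2a_{\rm ev}&\text{if }p\mid k.\end{cases}
\]
Here the first term collects the even $\beta\le2j$. The second comes from $\beta=2j+1$ if $p\nmid k$, and from $\beta=2j+2$ if $p\mid k$. Hence $D_{c,k}=\prod_pE_p$, where $E_p=1$ for $p\mid2c$, and otherwise
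\begin{equation}\label{eq:Ep}
E_p=\begin{cases}
1+(1-\frac1p)a_{\rm ev}+\chi(1-y^2)r\,a_{\rm od}&\text{if }p\nmid k,\\
1+(1-r^2)a_{\rm ev}&\text{if }p\mid k.
\end{cases}
\end{equation}
Since $r\xi_i=p^{-z_i-w}$ and $y^2r\xi_i=p^{-2-z_i+w}$, the identity \eqref{eq:factor} holds with $R_{c,k}=\prod_pR_p$, where
\[
R_p=E_p\prod_i\frac{1-\chi r\xi_i}{1-\chi y^2r\xi_i}\prod_{i\le j}\frac{1-\xi_i\xi_j}{1-r^2\xi_i\xi_j}.
\]

In the region \eqref{eq:region} we have $|\xi_i|\le p^{-1/2}$, $|r\xi_i|\le p^{-1/2}$ and $|y^2r\xi_i|\le p^{-1}$. For $p\nmid2ck$ it follows that
\begin{align*}
E_p&=1+\chi ra_1+a_2-\chi y^2ra_1+O(p^{-3/2}),\\
\prod_i(1-\chi r\xi_i)&=1-\chi ra_1+r^2(a_1^2-a_2)+O(p^{-3/2}),
\end{align*}
and so
\[
E_p\prod_i(1-\chi r\xi_i)=1+a_2-r^2a_2-\chi y^2ra_1+O(p^{-3/2}).
\]
By \eqref{eq:Ep}, the last formula also holds when $p\mid k$ and $p\nmid2c$, since then $\chi=0$. The remaining factors of $R_p$ have product $1-a_2+r^2a_2+\chi y^2ra_1+O(p^{-2})$. Thus $R_p=1+O(p^{-3/2})$ for $p\nmid2c$, while $R_p=1+O(1/p)$ for $p\mid2c$. This gives $R_{c,k}\ll\tau(|c|)$. In a small neighbourhood of \eqref{eq:region} the same calculation gives $R_p=1+O(p^{-5/4})$ for $p\nmid2c$, so $R_{c,k}$ is holomorphic there.

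(iii) For $w=1$ and $x_i\ge1$, the Euler products in \eqref{eq:factor} converge absolutely and $y=1$. Hence, for $c=\pm1$,
\[
D_{c,c}(\bz,1)=\prod_{p>2}\Bigl(1+\Bigl(1-\frac1p\Bigr)a_{\rm ev}\Bigr)=\sum_{\substack{n\text{ odd}\\n=\square}}a(n)\frac{\phi(n)}n.
\]
By \eqref{def:Zc} and Lemma \ref{lem:poisson}, this is the residue of $Z_c$ at $w=1$. \qed

\end{document}
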